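\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{{\rm id}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\title[The upper bound in incompressible homogenization]{A short proof of the homogenization upper bound in incompressible nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

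\begin{document}

\begin{abstract}
Ruf and Sch\"affner proved that, for periodic hyperelastic energies with the constraint $\det(\nabla u)=1$, the multi-cell formula gives an upper bound for the $\Gamma$-limit and defines a quasiconvex integrand that is continuous where it is finite. We give a short proof of this theorem under the same hypotheses. The recovery sequence is defined in one step, by minimizing over volume preserving changes of variables in each cube of a grid, and its energy is estimated with Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the elastic energy of an incompressible composite with a fine periodic microstructure,
\begin{equation}\label{eq:energy}
\F_\e(u,\Omega)=\int_\Omega W(\tfrac x\e,\nabla u(x))\dx,\qquad u\in W^{1,1}(\Omega)^d.
\end{equation}
The set $\Omega\subset\R^d$, $d\geq2$, is open and bounded, the periodicity cell is $Y=(-\frac12,\frac12)^d$, and $W(y,\cdot)$ is finite exactly on
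\[
\Sigma:=\{F\in\R^{d\times d}\,:\,\det F=1\}.
\]
For finite integrands with standard $p$-growth, Braides \cite{Braides85} and M\"uller \cite{Mueller87} identified the $\Gamma$-limit of \eqref{eq:energy} as $\e\to0$ by means of a multi-cell formula. Their result has been extended to unbounded integrands with convex growth, see e.g.\ \cite{AM11,DG16}, but this class does not allow for a constraint on the determinant. Under such constraints, Conti and Dolzmann \cite{CoDo} obtained an upper bound for the relaxation problem, and Cicalese and Fusco \cite{CF} extended it to integrands depending on $x$ and $u$. The corresponding bound for homogenization is due to Ruf and Sch\"affner \cite{RS}, whose hypotheses we adopt.

\begin{assumption}\label{ass}
The density $W:\R^d\times\R^{d\times d}\to[0,+\infty]$ is $Y$-periodic in its first variable. It is a finite Carath\'eodory function on $\R^d\times\Sigma$ and equals $+\infty$ elsewhere. The function
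\begin{equation}\label{eq:Whom}
\Wh(F):=\inf_{k\in\N}\ \inf_{\varphi\in W^{1,\infty}_0(kY)^d}\fint_{kY}W(y,F+\nabla\varphi(y))\dy
\end{equation}
is finite on $\Sigma$, and for some $c\geq1$, a.e.\ $y\in\R^d$ and all $F,G\in\Sigma$ one has
\begin{gather}
W(y,FG)\leq c(1+W(y,F))(1+W(y,G)),\label{eq:submult}\\
\tfrac1c|F|-c\leq W(y,F)\leq c(\Wh(F)+1).\label{eq:comparison}
\end{gather}
\end{assumption}

Our aim is a simpler proof of the main theorem of \cite{RS}.

\begin{theorem}[Ruf--Sch\"affner]\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that $\Omega\subset\R^d$ is open and bounded with Lipschitz boundary.
\begin{itemize}
\item[(i)] Every $u\in W^{1,1}(\Omega)^d$ is the $L^1$-limit, as $\e\to0$, of a family $(u_\e)_{\e>0}\subset u+W^{1,1}_0(\Omega)^d$ with
\begin{equation}\label{eq:limsup}
\limsup_{\e\to0}\int_\Omega W(\tfrac x\e,\nabla u_\e)\dx\leq\int_\Omega\Wh(\nabla u)\dx.
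\end{equation}
\item[(ii)] $\Wh=+\infty$ outside $\Sigma$, and the restriction of $\Wh$ to $\Sigma$ is continuous.
\item[(iii)] For every $F\in\R^{d\times d}$, every bounded open set $O\subset\R^d$ and every $\varphi\in W^{1,\infty}_0(O)^d$,
\begin{equation}\label{eq:qc}
\Wh(F)\leq\fint_O\Wh(F+\nabla\varphi)\dx.
\end{equation}
\end{itemize}
\end{theorem}

The proof in \cite{RS} rests on an idea of \cite{CoDo}, which we also use: oscillations are introduced by composing $u$ with volume preserving maps. In \cite{RS} one first derives an asymptotic formula for $\Wh$ on general Lipschitz sets. Together with Conti's piecewise affine volume preserving construction \cite{Conti08}, it gives rank-one convexity and then continuity of $\Wh$. Continuity, the Scorza-Dragoni theorem and Ball's global invertibility theorem \cite{Ball81} lead to an energy estimate on small balls. The recovery sequence is assembled from these balls by an iterated Vitali covering and a diagonal argument.

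\medskip

We dispense with all of these intermediate steps. We cut $\Omega$ into cubes $Q$ of side $\sqrt\e$ and let $u_\e=u\circ v_Q$ on $Q$, where $v_Q$ almost minimizes the energy among the Lipschitz maps with unit Jacobian that fix $\partial Q$. The optimal energies are easy to control for two reasons. First, the identity is a competitor, which provides an integrable majorant. Second, near a Lebesgue point $x_0$ one can test with a single competitor for $\Wh(\nabla u(x_0))$, and a pointwise inequality (Lemma~\ref{L:majorant}) bounds its energy. Fatou's lemma then gives (i). This argument does not use continuity of $\Wh$, so we can reverse the order of \cite{RS}: (i) implies quasiconvexity, and quasiconvexity, tested with one explicit flow, implies continuity. The one fact about determinants that we quote, besides Liouville's formula for flows, is that $\det$ is a null Lagrangian.

Apart from the composition, we take from \cite{CoDo,RS} the change of variables on the set where $\nabla u$ is far from $\nabla u(x_0)$, and the derivation of quasiconvexity from a recovery sequence. Differentiating minimum values on small cubes is in the spirit of Dal Maso and Modica \cite{DMM} and of the global method for relaxation \cite{BFM}. The proof of \eqref{eq:preserve} below borrows a device from Lax \cite{Lax}. Flows of divergence-free fields are a standard source of volume preserving maps, see e.g.\ \cite{MS99}. That quasiconvexity implies continuity on $\Sigma$ was shown in \cite{Conti08}; our direct argument is short because upper semicontinuity is already known at that point.

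Section~\ref{sec:prelim} contains two preparatory lemmas, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminary results and first properties of \texorpdfstring{$\Wh$}{Whom}}\label{sec:prelim}

Assumption~\ref{ass} is in force throughout. We never use the lower bound in \eqref{eq:comparison}. After setting $W(y,\cdot)=0$ on $\Sigma$ for $y$ in a periodic null set, we may therefore assume that the continuity of $W(y,\cdot)$ on $\Sigma$ and the upper bounds in \eqref{eq:submult} and \eqref{eq:comparison} hold for every $y$. Cubes are open with sides parallel to the axes, and matrices carry the operator norm. Elements of $W^{1,\infty}_0(O)^d$ are extended by zero and regarded as Lipschitz maps on $\R^d$. For a cube $Q$ we write
\[
\V(Q):=\{v\in\id+W^{1,\infty}_0(Q)^d\,:\,\det\nabla v=1\text{ a.e.\ in }Q\}.
\]

We use the null Lagrangian property in the following form, see e.g.\ \cite[Chapter 8]{Dac}:
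\begin{equation}\label{eq:null}
\int_Q\det\nabla\psi_1\dx=\int_Q\det\nabla\psi_2\dx\qquad\text{if $\psi_1,\psi_2:\overline Q\to\R^d$ are Lipschitz and agree on $\partial Q$.}
\end{equation}
Applied on a cube containing $O$, it gives $\fint_O\det(F+\nabla\varphi)\dx=\det F$ for all $\varphi\in W^{1,\infty}_0(O)^d$. So if $F\notin\Sigma$, then $F+\nabla\varphi\notin\Sigma$ on a subset of $O$ of positive measure. This shows first that $\Wh(F)=+\infty$, and then that
\begin{equation}\label{eq:outside}
\text{both sides of \eqref{eq:qc} equal $+\infty$ whenever $F\notin\Sigma$.}
\end{equation}
For $F\in\Sigma$, the substitution $\varphi=F(v-\id)$ turns \eqref{eq:Whom} into
\begin{equation}\label{eq:WhomV}
\Wh(F)=\inf_{k\in\N}\ \inf_{v\in\V(kY)}\fint_{kY}W(y,F\nabla v(y))\dy.
\end{equation}

The first lemma contains what we need to know about compositions. Injectivity plays no role in it.

\begin{lemma}\label{L:composition}
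Let $Q$ be a cube and $v\in\V(Q)$. Then $v(\overline Q)\subset\overline Q$ and
\begin{equation}\label{eq:preserve}
\int_Qf\circ v\dx=\int_Qf\dx\qquad\text{for all }f\in L^1(Q).
\end{equation}
If $u\in W^{1,1}(Q)^d$, then $u\circ v\in u+W^{1,1}_0(Q)^d$ and $\nabla(u\circ v)=((\nabla u)\circ v)\nabla v$.
\end{lemma}

\begin{proof}
Given $f\in C_c^\infty(\R^d)$, put
\[
\Phi(z):=\Big(\int_0^{z_1}f(s,z_2,\dots,z_d)\,\mathrm{d}s,\ z_2,\dots,z_d\Big).
\]
Then $\det\nabla\Phi=f$ and $\det\nabla(\Phi\circ v)=f\circ v$ a.e. Since $\Phi\circ v=\Phi$ on $\partial Q$, the identity \eqref{eq:preserve} for this $f$ follows from \eqref{eq:null}. Hence $v$ pushes the Lebesgue measure on $Q$ forward to itself. In particular $v(x)\in Q$ for a.e.\ $x\in Q$, and $v(\overline Q)\subset\overline Q$ by continuity. It also follows that preimages of null sets are null sets, that \eqref{eq:preserve} holds in general, and that $f\mapsto f\circ v$ is a linear isometry of $L^1(Q)$.

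Now take $u_j\in C^\infty(\R^d)^d$ with $u_j\to u$ in $W^{1,1}(Q)^d$. By the isometry and the boundedness of $\nabla v$,
\[
u_j\circ v\to u\circ v\quad\text{and}\quad\nabla(u_j\circ v)=((\nabla u_j)\circ v)\nabla v\to((\nabla u)\circ v)\nabla v\quad\text{in }L^1(Q).
\]
This proves the chain rule. The maps $u_j\circ v-u_j$ are Lipschitz and vanish on $\partial Q$, so their $W^{1,1}$-limit $u\circ v-u$ lies in $W^{1,1}_0(Q)^d$.
\end{proof}

All error terms will be estimated by the function
\[
m:\Sigma\to[1,+\infty),\qquad m(F):=1+\sup_{y\in\R^d}W(y,F).
\]
It is lower semicontinuous, being a supremum of continuous functions. By \eqref{eq:comparison} and \eqref{eq:submult},
\begin{equation}\label{eq:m}
m(F)\leq2c(1+\Wh(F))\qquad\text{and}\qquad m(FG)\leq2c\,m(F)m(G).
\end{equation}
Moreover, \emph{$m$ is bounded on bounded subsets of $\Sigma$}, by the argument of the uniform boundedness principle. Indeed, by Baire's theorem one of the closed sets $\{m\leq n\}$, $n\in\N$, contains a neighborhood $U$ in $\Sigma$ of some $F_0\in\Sigma$. For any $F\in\Sigma$ we then have $m\leq2cn\,m(FF_0^{-1})$ on the neighborhood $FF_0^{-1}U$ of $F$, and the claim follows by compactness.

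The second lemma says that a good competitor for $F$ in \eqref{eq:WhomV} is good for all nearby matrices at once.

\begin{lemma}\label{L:majorant}
Let $F\in\Sigma$ and $t>\Wh(F)$. There are $k\in\N$, $v\in\V(kY)$, constants $\rho,C>0$ and a non-negative $g\in L^\infty(kY)$ with $\fint_{kY}g\dy<t$ such that, for a.e.\ $y\in kY$ and all $G\in\Sigma$,
\begin{equation}\label{eq:majorant}
W(y,G\nabla v(y))\leq
\begin{cases}
g(y)&\text{if }|G-F|<\rho,\\
C\,m(G)&\text{if }|G-F|\geq\rho.
\end{cases}
\end{equation}
In particular, $\Wh$ is upper semicontinuous on $\Sigma$, and thus a Borel function on $\R^{d\times d}$.
\end{lemma}

\begin{proof}
Choose $k$ and $v\in\V(kY)$ with $\fint_{kY}W(y,F\nabla v)\dy<t$, and for $\rho\in(0,1]$ let
\[
g_\rho(y):=\sup\{W(y,G\nabla v(y))\,:\,G\in\Sigma,\ |G-F|<\rho\}.
\]
The supremum can be restricted to a countable dense set, so $g_\rho$ is measurable. The functions $g_\rho$ are uniformly bounded, because $\nabla v$ is bounded and $m$ is bounded on bounded sets. As $\rho\to0$ they converge a.e.\ to $W(y,F\nabla v(y))$. By dominated convergence, $g:=g_\rho$ has mean less than $t$ for small $\rho$. The second case of \eqref{eq:majorant} follows from \eqref{eq:m} with $C:=2c\|m(\nabla v)\|_{L^\infty(kY)}$. Finally, \eqref{eq:WhomV} and the first case give $\Wh(G)<t$ for all $G\in\Sigma$ with $|G-F|<\rho$, which is upper semicontinuity.
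\end{proof}

\section{A recovery sequence on a grid - proof of Theorem~\ref{thm:main}}\label{sec:proof}

In the next two lemmas we fix a bounded open set $\Omega$ and $u\in W^{1,1}(\Omega)^d$ with $\Wh(\nabla u)\in L^1(\Omega)$. Then $\nabla u\in\Sigma$ a.e., and $h:=m(\nabla u)\geq1$ belongs to $L^1(\Omega)$ by \eqref{eq:m}. For a cube $Q\subset\Omega$ let
\[
E_\e(Q):=\inf_{v\in\V(Q)}\F_\e(u\circ v,Q).
\]
Since $W(\frac x\e,\nabla u)\leq h$ a.e., the choice $v=\id$ gives
\begin{equation}\label{eq:trivial}
0\leq E_\e(Q)\leq\int_Qh\dx.
\end{equation}
At Lebesgue points this bound improves as follows.

\begin{lemma}\label{L:local}
Let $x_0\in\Omega$ be a Lebesgue point of $\nabla u$ and of $h$, with $F:=\nabla u(x_0)\in\Sigma$. Along a sequence $\e\to0$, let $Q_\e\subset\Omega$ be cubes of side $\sqrt\e$ that contain $x_0$. Then
\[
\limsup_{\e\to0}\frac{E_\e(Q_\e)}{|Q_\e|}\leq\Wh(F).
\]
\end{lemma}

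\begin{proof}
Fix $t>\Wh(F)$ and take $k,v,\rho,C,g$ from Lemma~\ref{L:majorant}. Extend $g$ and $\psi:=v-\id$ from $kY$ to $kY$-periodic functions. Let $P_\e$ be the union of the cells $\e k(z+Y)$, $z\in\Z^d$, that are contained in $Q_\e$, and define
\[
w_\e(x):=\begin{cases}x+\e\psi(\frac x\e)&\text{if }x\in P_\e,\\ x&\text{otherwise.}\end{cases}
\]
Since $\psi$ vanishes on $\partial(kY)$, we have $w_\e\in\V(Q_\e)$. Consider the exceptional set
\[
N_\e:=(Q_\e\setminus P_\e)\cup\{x\in Q_\e\,:\,|\nabla u(x)-F|\geq\rho\}.
\]
The chain rule, periodicity and \eqref{eq:majorant} with $G=\nabla u(w_\e(x))$ give
\[
W(\tfrac x\e,\nabla(u\circ w_\e)(x))\leq g(\tfrac x\e)+C\,(h\mathbf 1_{N_\e})(w_\e(x))\qquad\text{for a.e.\ }x\in P_\e.
\]
For a.e.\ $x\in Q_\e\setminus P_\e$ the left-hand side equals $W(\frac x\e,\nabla u(x))\leq h(x)$. We integrate these bounds. Using that $P_\e$ consists of whole periods of $g(\frac\cdot\e)$, and applying \eqref{eq:preserve} to $h\mathbf 1_{N_\e}$, we obtain
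\begin{equation}\label{eq:local}
E_\e(Q_\e)\leq t|Q_\e|+(C+1)\int_{N_\e}h\dx.
\end{equation}
Up to a null set, $Q_\e\setminus P_\e$ lies in a boundary layer of $Q_\e$ of width $k\e$. As $x_0$ is a Lebesgue point of $\nabla u$ and of $h$, it follows that
\[
\frac{|N_\e|}{|Q_\e|}\leq2dk\sqrt\e+\frac1\rho\fint_{Q_\e}|\nabla u-F|\dx\to0,
\]
and then that
\[
\frac1{|Q_\e|}\int_{N_\e}h\dx\leq h(x_0)\frac{|N_\e|}{|Q_\e|}+\fint_{Q_\e}|h-h(x_0)|\dx\to0.
\]
Now divide \eqref{eq:local} by $|Q_\e|$, and let first $\e\to0$ and then $t\downarrow\Wh(F)$.
\end{proof}

The recovery sequence consists of almost minimizers for $E_\e$ on the cubes of a grid.

\begin{lemma}\label{L:global}
There is a family $(u_\e)_{\e>0}\subset u+W^{1,1}_0(\Omega)^d$ that converges to $u$ in $L^1(\Omega)^d$ and satisfies \eqref{eq:limsup}. If $u$ is Lipschitz on $\overline\Omega$, then $u_\e-u\in W^{1,\infty}_0(\Omega)^d$.
\end{lemma}

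\begin{proof}
\step{1} Definition and convergence of $u_\e$.

Let $\mathcal Q_\e$ be the finite family of cubes $\sqrt\e(z+Y)$, $z\in\Z^d$, that are contained in $\Omega$. For each $Q\in\mathcal Q_\e$ pick $v_Q\in\V(Q)$ with
\[
\F_\e(u\circ v_Q,Q)\leq E_\e(Q)+\e|Q|.
\]
Set $u_\e:=u\circ v_Q$ on each $Q\in\mathcal Q_\e$, and $u_\e:=u$ on the rest of $\Omega$. By Lemma~\ref{L:composition} we have $u_\e-u\in W^{1,1}_0(\Omega)^d$. If $u$ is Lipschitz, then each $u\circ v_Q-u$ is Lipschitz on $\overline Q$ and vanishes on $\partial Q$, so that $u_\e-u\in W^{1,\infty}_0(\Omega)^d$. Writing $u_Q:=\fint_Qu\dx$, we infer from \eqref{eq:preserve} and Poincar\'e's inequality that
\[
\int_Q|u_\e-u|\dx\leq\int_Q|u\circ v_Q-u_Q|+|u-u_Q|\dx=2\int_Q|u-u_Q|\dx\leq C_d\sqrt\e\int_Q|\nabla u|\dx.
\]
Summation over $Q\in\mathcal Q_\e$ shows that $u_\e\to u$ in $L^1(\Omega)^d$.

\step{2} The energy estimate.

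Let $\theta_\e:=E_\e(Q)/\int_Qh\dx$ on each $Q\in\mathcal Q_\e$, and $\theta_\e:=1$ on the rest of $\Omega$. Then $0\leq\theta_\e\leq1$ by \eqref{eq:trivial}, and
\begin{equation}\label{eq:theta}
\F_\e(u_\e,\Omega)\leq\int_\Omega\theta_\e h\dx+\e|\Omega|.
\end{equation}
It is enough to prove \eqref{eq:limsup} along an arbitrary sequence $\e\to0$. Almost every $x_0\in\Omega$ is as in Lemma~\ref{L:local} and avoids the faces of the countably many grids involved. For small $\e$, such a point lies in a cube $Q_\e\in\mathcal Q_\e$, and therefore
\[
\limsup_{\e\to0}\theta_\e(x_0)h(x_0)=\limsup_{\e\to0}\frac{E_\e(Q_\e)}{|Q_\e|}\,\frac{h(x_0)}{\fint_{Q_\e}h\dx}\leq\Wh(\nabla u(x_0)).
\]
Since $\theta_\e h\leq h\in L^1(\Omega)$, estimate \eqref{eq:theta} and Fatou's lemma, applied to $h-\theta_\e h$, yield \eqref{eq:limsup}.
\end{proof}

The remaining properties of $\Wh$ are consequences of this lemma.

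\begin{corollary}\label{C:qc}
$\Wh$ satisfies the quasiconvexity inequality \eqref{eq:qc}.
\end{corollary}

\begin{proof}
By \eqref{eq:outside} we may assume that $F\in\Sigma$. We may also assume that the right-hand side of \eqref{eq:qc} is finite and, after scaling, that $O\subset Y$. Apply Lemma~\ref{L:global} on $\Omega=Y$ to the Lipschitz map $u(x)=Fx+\varphi(x)$. For each $k\in\N$ the map $y\mapsto ku_{1/k}(y/k)-Fy$ belongs to $W^{1,\infty}_0(kY)^d$. Using it in \eqref{eq:Whom}, we find
\[
\Wh(F)\leq\limsup_{k\to+\infty}\F_{1/k}(u_{1/k},Y)\leq\int_O\Wh(F+\nabla\varphi)\dx+(1-|O|)\Wh(F).
\]
As $\Wh(F)$ is finite, this is \eqref{eq:qc}.
\end{proof}

\begin{corollary}\label{C:cont}
The restriction of $\Wh$ to $\Sigma$ is continuous.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:majorant}, only lower semicontinuity at a given $F\in\Sigma$ has to be shown. Fix $\chi\in C_c^\infty(Y)$ with $\chi=1$ on the ball $B_{1/3}(0)$, and put $B:=B_{1/4}(0)$. For $G\in\Sigma$ close to $F$, define the real matrix $A:=\log(F^{-1}G)$ by the power series. Then $A\to0$ as $G\to F$, and $\operatorname{tr}A=0$ because $e^{\operatorname{tr}A}=\det(F^{-1}G)=1$. Consider the vector field $b\in C_c^\infty(Y)^d$ with components
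\[
b_i(x):=\frac1d\sum_{j=1}^d\partial_j\Big[\chi(x)\big((Ax)_ix_j-x_i(Ax)_j\big)\Big].
\]
The square bracket is antisymmetric in $i,j$, so $\operatorname{div}b=0$. Moreover, $\|\nabla b\|_{L^\infty}\leq C_\chi|A|$, and on $B_{1/3}(0)$ we have $b(x)=Ax-\frac1d(\operatorname{tr}A)x=Ax$.

Let $v_G$ be the time-one map of the flow of $b$. Liouville's formula gives $v_G\in\V(Y)$, and Gronwall's inequality gives $\|\nabla v_G-{\rm Id}\|_{L^\infty}\leq e^{C_\chi|A|}-1$. Hence $F\nabla v_G\to F$ uniformly as $G\to F$. Once $e^{|A|}\leq\frac43$, the curves $s\mapsto e^{sA}x$ with $x\in B$ stay in $B_{1/3}(0)$ for $s\in[0,1]$ and are therefore trajectories of $b$. Thus $F\nabla v_G=Fe^A=G$ on $B$, and \eqref{eq:qc} with $O=Y$ and $\varphi=F(v_G-\id)$ implies
\[
\Wh(F)\leq|B|\,\Wh(G)+(1-|B|)\sup_{x\in Y}\Wh(F\nabla v_G(x)).
\]
By upper semicontinuity, the supremum is at most $\Wh(F)+o(1)$ as $G\to F$ in $\Sigma$. We conclude that $\Wh(F)\leq\liminf_{G\to F}\Wh(G)$.
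\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the right-hand side of \eqref{eq:limsup} is infinite, then (i) holds with $u_\e=u$; otherwise it is Lemma~\ref{L:global}. Part (ii) follows from \eqref{eq:outside} and Corollary~\ref{C:cont}, and part (iii) is Corollary~\ref{C:qc}.
\end{proof}

\begin{remark}[On the hypotheses]
The proof uses neither the regularity of $\partial\Omega$ nor the lower bound in \eqref{eq:comparison}. Theorem~\ref{thm:main} therefore holds on every bounded open set and without coercivity.
\end{remark}

\end{document}
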